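\documentclass[11pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corol}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\rb{\bar\rho}
\def\ub{\bar u}
\def\eps{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\allowdisplaybreaks

\title{Bifurcation of Chaos in Target--Offender--Guardian Crime Models on Arbitrary Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a three-component reaction--advection--diffusion model of urban crime and policing. Yerlanov, Wang and Rodr\'iguez showed that stationary and time-periodic patterns bifurcate from its uniform state, and observed chaos numerically. We prove that chaos itself bifurcates from the uniform state. On every bounded smooth domain, in every dimension, there is an open set of parameters for which the model has a horseshoe, and hence positive topological entropy. No symmetry of the domain and no simplicity of its Neumann eigenvalues is assumed. If the first positive eigenvalue is simple, the horseshoe lies in a Lorenz attractor of the flow on a center manifold. Under either of two explicit conditions on the eigenfunctions, which cover intervals, rectangles and discs, it lies in an attractor of the full system. The proof couples an oscillating hotspot mode to a slow drift of the mean attractiveness, along a family of parameters for which the geometry of the domain drops out of the reduced equations.
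\end{abstract}

\section{Introduction}

This paper concerns the attractiveness $A$, the offender density $\rho$ and the guardian density $u$ governed by
\begin{equation}\label{E}\tag{E}
\left\{\begin{aligned}
A_t&=D_A\Delta A-A+\alpha+A\rho, &&\text{in }\Omega,\\
\rho_t&=\nabla\cdot(D_\rho\nabla\rho-2\rho\nabla\ln A)-A\rho+\beta-\rho u, &&\text{in }\Omega,\\
u_t&=\nabla\cdot(D_u\nabla u-\chi u\nabla\ln A), &&\text{in }\Omega,\\
\partial_{\mathbf n}A&=\partial_{\mathbf n}\rho=\partial_{\mathbf n}u=0, &&\text{on }\partial\Omega.
\end{aligned}\right.
\end{equation}
Throughout, $\Omega\subset\mathbb R^N$, $N\ge1$, is a bounded connected domain with smooth boundary, or a rectangular box, which we treat by even reflection. The constants $D_A,D_\rho,D_u,\alpha,\beta$ are positive. The coefficient $\chi$ is the policing intensity, and $\chi>0$ means that guardians move toward attractive sites.

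\subsection{The UCLA model with guardians}

With $u\equiv0$, system \eqref{E} is the burglary model of Short et al.\ \cite{short}, whose steady states were analyzed by global bifurcation theory in \cite{ccm}. Moving guardians were added in \cite{jones,pitcher}. In one dimension, localized hotspots and their oscillatory instabilities were studied in \cite{tse,bkww,gai}. Oscillations caused by a delayed police response appear in the recent variant \cite{hao}.

Two works are closest to ours. Rodr\'iguez, Wang and Zhang \cite{rwz} obtained steady-state and Hopf bifurcations for \eqref{E} on an interval and reported chaotic simulations. Yerlanov, Wang and Rodr\'iguez \cite{ywr} extended the bifurcation theorems to all dimensions, assuming a simple Neumann eigenvalue for the steady-state results. They also computed a period-doubling route to chaos and proposed its rigorous analysis as a problem. To our knowledge, chaos has not been proved for \eqref{E} on any domain.

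\subsection{Chaos near degenerate equilibria}

Our model of chaos is the system
\begin{equation}\label{SM}\tag{SM}
X'=Y,\qquad Y'=(1-Z)X-\kappa_1Y,\qquad Z'=-\kappa_2Z+|X|^2,\qquad X,Y\in\mathbb R^m,\ Z\in\mathbb R.
\end{equation}
For $m=1$ it is due to Shimizu and Morioka \cite{sm}. It is a normal form for a triple zero eigenvalue in the presence of a symmetry \cite{sst}, and Capi\'nski, Turaev and Zgliczy\'nski \cite{ctz} proved, with computer assistance, that it has a Lorenz attractor. The idea of deriving it from a double zero eigenvalue and a slowly relaxing mean mode comes from convection theory; see Rucklidge \cite{ruck}. Numerical evidence of chaos near other degenerate points of reaction--diffusion systems is given in \cite{ik}.

On a general domain this approach meets three obstacles. Without symmetry, quadratic terms dominate the normal form. The cubic terms depend on the whole Neumann spectrum. Finally, the critical eigenvalue may be multiple. We remove the first two with an explicit family of parameters, \eqref{family} below, and the third with a topological argument.

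\subsection{Preliminaries and outline}

Write $\av f$ for the average of $f$ over $\Omega$, and set $\av{f,g}=\av{fg}$ and $|f|^2=\av{f^2}$ (for gradients, $|\nabla f|$ is the pointwise length). The mean $\ub=\av u$ is conserved. As in \cite{ywr}, we parametrize it by the constant attractiveness $\lambda\in(\alpha,\alpha+\beta)$. With
\[
\theta=\alpha/\lambda,\qquad \rb=1-\theta,\qquad \ub=\beta/\rb-\lambda,\qquad k=\chi/D_u,
\]
the uniform state is $(\lambda,\rb,\ub)$. We use $\pi=(D_A,D_\rho,D_u,k,\ub,\theta,\lambda)$ as the parameter. The admissible values of $(D_A,D_\rho,D_u,\chi,\alpha,\beta,\lambda)$ with $\chi>0$ correspond diffeomorphically to those $\pi$ with positive entries and $\theta<1$.

Let $L=-\Delta$ with Neumann conditions, and let $0<\mu_1<\mu_2<\cdots$ be its distinct eigenvalues. The projection onto the eigenspace of an eigenvalue $\nu$ is $\Pi_\nu$. We abbreviate $\mu=\mu_1$ and $\Pi=\Pi_\mu$. The range of $\Pi$ is denoted by $E$, and $m=\dim E$.

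The substitution $A=\lambda e^w$, $\rho=\rb(1+y)$, $u=\ub(1+v)$ turns \eqref{E} into
\begin{equation}\label{ME}\tag{ME}
\left\{\begin{aligned}
w_t&=-(D_AL+\theta)w+\rb y+N_1,\\
y_t&=(2L-\lambda)w-(D_\rho L+\lambda+\ub)y-\ub v+N_2,\\
v_t&=D_uL(kw-v)+N_3,
\end{aligned}\right.
\end{equation}
where $\av v=0$ and
\begin{gather*}
N_1=D_A|\nabla w|^2+\theta(e^{-w}-1+w),\qquad N_3=-D_uk\,\nabla\cdot(v\nabla w),\\
N_2=-2\nabla\cdot(y\nabla w)-\ub vy-\lambda\big[(e^w-1)(1+y)-w\big].
\end{gather*}
Note that \eqref{ME} is regular at $\theta=\lambda=0$. The phase space $\mathcal Y$ consists of the triples $(w,y,v)$ in the little H\"older space $h^{2+\vartheta}(\bar\Omega)^3$, $0<\vartheta<1$, that satisfy the Neumann conditions and $\av v=0$.

A compact invariant set is called a \emph{horseshoe} if it is swept out by the orbits of a compact subset of a cross-section, and a transition map of this subset onto itself, with bounded transition time, is semi-conjugate onto the full shift on two symbols. The flow on a horseshoe has positive topological entropy.

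\textit{Outline:} Section \ref{s:chaos} proves the existence of chaos on every domain. Section \ref{s:stab} gives conditions under which the chaotic set lies in an attractor of the full system. Section \ref{s:end} discusses what remains open.

\section{Bifurcation Analysis of Chaotic Patterns}\label{s:chaos}

We begin with the result on \eqref{SM} that we take from the literature.

\medskip\noindent\textbf{Theorem A} (\cite{ctz}, with \cite{abs})\textbf{.} \emph{There are $\kappa_1,\kappa_2>0$ for which \eqref{SM} with $m=1$ has a bounded open region $\mathcal D$ with the following properties. Some time-$\tau_0$ map, $\tau_0>0$, sends $\overline{\mathcal D}$ into $\mathcal D$, and the flow in $\mathcal D$ satisfies the conditions of the geometric Lorenz model of Afraimovich, Bykov and Shilnikov. These conditions persist under small smooth perturbations. They imply that every orbit in $\mathcal D$ has a positive Lyapunov exponent and that $\mathcal D$ contains a Lorenz attractor. This is a transitive set in which saddle periodic orbits are dense, and it contains a transitive hyperbolic suspension of a Markov chain with positive entropy.}

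\medskip
We fix these $\kappa_1,\kappa_2$. The maximal invariant set of a region such as $\mathcal D$ is said to be \emph{of Lorenz type}.

\begin{theorem}\label{main}
Let $\Omega$ be arbitrary, and let $\mathcal O$ be any neighborhood of $0$ in $\mathcal Y$. There is a nonempty open set of admissible parameters, with $\chi>0$, for which \eqref{E} has a $(2m+1)$-dimensional locally invariant manifold $\mathcal M$ and compact invariant sets $\mathcal K\subset\mathcal A\subset\mathcal M\cap\mathcal O$ such that:
\begin{enumerate}
\item[(i)] $\mathcal K$ is a horseshoe. Its orbits are positive classical solutions, defined for all $t\in\mathbb R$ and spatially nonconstant at every time.
\item[(ii)] $\mathcal A$ is asymptotically stable for the flow on $\mathcal M$.
\item[(iii)] If $\mu_1$ is simple, then $\mathcal A$ is of Lorenz type. In particular, \eqref{E} has infinitely many periodic orbits in $\mathcal O$ for each of these parameters.
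\end{enumerate}
\end{theorem}

\begin{remark}
The bifurcation theorems of \cite{ywr} treat separately the stationary threshold and the Hopf threshold for $\chi$. Theorem \ref{main} is obtained by unfolding a point where the two thresholds meet.
\end{remark}

In criminological terms, a fixed number of guardians following a fixed rule can produce hotspots whose intensity has no long-term predictability. Within this model, no shape of the city excludes such behavior.

\subsection{Identification of degenerate points}

For an eigenvalue $\nu>0$ put $K=k\ub$ and
\[
e_1=D_A\nu+\theta,\quad e_2=D_\rho\nu+\lambda+\ub,\quad \gamma=D_u\nu,\quad T=e_1+e_2,\quad Q=e_1e_2-\rb(2\nu-\lambda-K).
\]
On the corresponding eigenspace, the linear part of \eqref{ME} has the characteristic polynomial $\sigma^3+a_2\sigma^2+a_1\sigma+a_0$, where
\begin{equation}\label{ai}
a_2=T+\gamma,\qquad a_1=Q+\gamma T-\rb K,\qquad a_0=\gamma Q.
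\end{equation}
Project \eqref{ME} by $\Pi_\nu$ and combine the three equations with the factors $(\partial_t+\gamma)(\partial_t+e_2)$, $\rb(\partial_t+\gamma)$ and $-\rb\ub$. This gives the exact identity
\begin{equation}\label{scalar}
\begin{gathered}
(\partial_t^3+a_2\partial_t^2+a_1\partial_t+a_0)\Pi_\nu w=\gamma\mathcal N_\nu+\Pi_\nu\big[\ddot N_1+(\gamma+e_2)\dot N_1+\rb\dot N_2\big],\\
\mathcal N_\nu:=\Pi_\nu\Big[e_2N_1+\rb N_2-\frac{\rb\ub}{\gamma}N_3\Big].
\end{gathered}
\end{equation}
From now on, $e_1,e_2,\gamma,T,a_j$ are evaluated at $\nu=\mu$ unless an argument is shown, and $\eta=D_A\mu$.

We call a parameter $\pi_0$ \emph{degenerate} if $0\le\theta<1$, $\lambda\ge0$, its other entries are positive, and
\begin{equation}\label{deg}
Q(\mu)=0,\qquad \gamma T=\rb K.
\end{equation}
Since $Q$ does not involve $D_u$, the second condition can always be met by the choice of $D_u$.

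\begin{lemma}\label{spec}
At a degenerate point, the characteristic roots for $\nu=\mu$ are $0,0,-a_2$. For $\nu>\mu$:
\begin{itemize}
\item if $Q(\nu)>0$, all roots have negative real part;
\item if $Q(\nu)=0$, one root is zero and the other two have negative real part;
\item if $Q(\nu)<0$, no root lies on the imaginary axis.
\end{itemize}
On constant functions the eigenvalues are $0$ and $-\ub$ if $\theta=\lambda=0$, and have negative real part if $\theta,\lambda>0$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{ai} and \eqref{deg}. The product $\gamma(\nu)T(\nu)$ is increasing, so it exceeds $\rb K$ for $\nu>\mu$. At any $\nu$ we have
\[
a_1a_2-a_0=QT+(\gamma T-\rb K)(T+\gamma).
\]
The Routh--Hurwitz criterion settles the case $Q(\nu)>0$. If $Q(\nu)=0$, then $a_0(\nu)=0<a_1(\nu)$. A root $i\omega$ with $\omega\in\mathbb R$ forces $a_0(\nu)=a_2(\nu)\omega^2\ge0$, which is impossible if $Q(\nu)<0$. On constants $v=0$, and the matrix for $(w,y)$ has trace $-(\theta+\lambda+\ub)$ and determinant $\theta(\lambda+\ub)+\rb\lambda$.
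\end{proof}

The right side of \eqref{ME} is an analytic map of $((w,y,v),\pi)$ with values in $h^\vartheta(\bar\Omega)^3$. Its linear part is triangular up to bounded terms, with positive multiples of $\Delta$ on the diagonal. It is therefore sectorial, has compact resolvent, and inherits continuous maximal regularity from the Neumann Laplacian. Thus the center manifold theorem applies, with $\pi$ appended as a constant variable; see \cite[Ch.~9]{lunardi}, \cite{simonett} and \cite[Ch.~2]{hi}. We use it in the following form.

\medskip\noindent\textbf{Theorem B.} \emph{Suppose that $0$ is the only eigenvalue on the imaginary axis at $\pi_0$, and fix $r\in\mathbb N$. For $\pi$ near $\pi_0$ there is a locally invariant manifold $\mathcal M_\pi\subset\mathcal Y$ through $0$. It is a graph over a fixed neighborhood of $0$ in the generalized kernel, of class $C^r$ jointly with $\pi$, and it is tangent at $0$ to the spectral subspace of the eigenvalues near zero. If the rest of the spectrum has negative real part, then $\mathcal M_\pi$ attracts nearby solutions exponentially, and a compact set near $0$ that is asymptotically stable in $\mathcal M_\pi$ is asymptotically stable in $\mathcal Y$.}

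\medskip
We take $r=12$, which suffices for all the differentiations below.

\subsection{Reduction to the center manifold}

For $\xi,\zeta\in E$ and $F\in C^1(\bar\Omega)$, the product rule and integration by parts give
\begin{equation}\label{ids}
\nabla\xi\cdot\nabla\zeta=(\mu-\tfrac12L)(\xi\zeta),\qquad \nabla\cdot(\zeta\nabla\xi)=-\tfrac12L(\xi\zeta),\qquad \av{\zeta\nabla\xi\cdot\nabla F}=\tfrac12\av{F,L(\xi\zeta)}.
\end{equation}
Insert $(w,y,v)=(\xi,e_1\xi/\rb,k\xi)$ into the quadratic part of $\mathcal N_\mu$. By \eqref{ids} the result is $\frac12G\,\Pi(\xi^2)$, where
\begin{equation}\label{G}
G=e_1(e_2+2\mu-2K-2\lambda)-\rb(\lambda+kK).
\end{equation}
This holds for all parameter values. At a degenerate point with $\theta=\lambda=0$ we also define
\begin{align*}
f(\nu)&=D_A\nu\,(e_2+3\mu-K-\nu)-K(k+\eta),\\
g(\nu)&=D_A(D_\rho\nu+\ub)(\mu-\tfrac\nu2)+\eta(\nu-K)-\tfrac12kK,\\
c(\nu)&=\frac{f(\nu)g(\nu)}{Q(\nu)}-(\mu-\tfrac\nu2)\Big[D_A(2\mu-K-\nu)+\frac{k^2K}{2\mu}\Big]-\tfrac12kK\eta,\\
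q&=(\gamma+e_2+K)\eta+(2\eta+\gamma)(\mu-K)+\tfrac12kK.
\end{align*}
The first term of $c(\nu)$ is omitted for $\nu=\mu$. Note that $f(\mu)=2g(\mu)=G$. Define a cubic map $C:E\to E$ by
\begin{equation}\label{C}
\av{C(\xi),\zeta}=\sum_{\nu>0}c(\nu)\av{\Pi_\nu(\xi^2),\Pi_\nu(\xi\zeta)}-k\eta(2\mu-K)|\xi|^2\av{\xi,\zeta}.
\end{equation}
Products of elements of $E$ lie in the domain of $L$. Hence the Cauchy--Schwarz inequality gives
\begin{equation}\label{Cbound}
\|C\|\le M_\Omega\sup_{j\ge1}\frac{|c(\mu_j)|}{(1+\mu_j)^2}+k\eta(2\mu-K),
\end{equation}
where $\|C\|=\max_{|\xi|=1}|C(\xi)|$ and $M_\Omega$ depends only on $\Omega$.

\begin{prop}\label{red}
Let $\pi_0$ be degenerate, with $\theta=\lambda=0$ and $Q(\mu_j)\ne0$ for $j\ge2$. Assume one of the following:
\begin{enumerate}
\item[(I)] $k<1$ and $G=0$. In this case put $b=-[2\mu-K+\ub(1+\eta)]$.
\item[(II)] $k>1$ and $\Pi(\xi\zeta)=0$ for all $\xi,\zeta\in E$. In this case put $b=e_2$.
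\end{enumerate}
Then $\Gamma:=b(k-1)\eta>0$. There is a smooth path $\pi(\eps)$ with $\pi(0)=\pi_0$, and with $\theta,\lambda\ge0$ for $\eps\ge0$, such that for small $\eps>0$ the flow on $\mathcal M_{\pi(\eps)}$ takes, after rescaling, the form
\begin{equation}\label{RE}\tag{RE}
\left\{\begin{aligned}
X'&=Y,\\
Y'&=(1-Z)X-\kappa_1Y+\frac{q\,\Pi(XY)}{\sqrt{\kappa_2a_2\gamma\Gamma}}+\frac{C(X)}{\kappa_2\Gamma}+O(\eps),\\
Z'&=-\kappa_2Z+|X|^2+O(\eps).
\end{aligned}\right.
\end{equation}
Here $(X,Y,Z)\in E\times E\times\mathbb R$, the coefficients are evaluated at $\pi_0$, and the errors are measured in $C^2$ on bounded sets. Bounded sets correspond to $O(\eps)$-neighborhoods of $0$ in $\mathcal Y$.
\end{prop}

\begin{proof}
At $\pi_0$, the condition $Q(\mu)=0$ reads $2\mu-K=\eta e_2>0$. This gives $\Gamma>0$ in both cases.

\emph{Step 1: the path.} A superscript $0$ denotes the value at $\pi_0$. Put $\omega=\eps/\kappa_2$ and keep $D_A$ and $K$ fixed. Take $(\theta,\lambda)=(0,\ub^0\eps)$ in case (I) and $(\theta,\lambda)=(\eps,0)$ in case (II). Then proceed in the following order:
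\begin{itemize}
\item Solve $Q(\mu)=-a_2^0\omega^2/\gamma^0$ for $e_2$.
\item In case (I), solve $G=0$ for $k$. In case (II), keep $k$ fixed.
\item Set $\ub=K/k$ and $D_\rho=(e_2-\lambda-\ub)/\mu$.
\item Solve $a_1=a_2^0\kappa_1\omega$ for $\gamma=D_u\mu$.
\end{itemize}
Each equation is linear in its unknown, with nonzero coefficient. Along this path,
\begin{equation}\label{path}
a_0=-a_2^0\omega^2+O(\eps^3),\qquad a_1=a_2^0\kappa_1\omega,\qquad \theta+\lambda/\ub=\eps+O(\eps^2),\qquad G\,\Pi(\xi^2)\equiv0.
\end{equation}

\emph{Step 2: coordinates and weights.} By Lemma \ref{spec}, the generalized kernel at $\pi_0$ has dimension $2m+1$. It consists of the vectors
\[
(w,y,v)=\big(z+\xi,\ \eta\xi+p,\ k\xi-kp/\gamma\big),\qquad \xi,p\in E,\quad z\in\mathbb R,
\]
and the linear flow on it is $\dot\xi=p$, $\dot p=0$, $\dot z=0$. Therefore $\xi=\Pi w$, $p=\Pi w_t$ and $z=\av w$ are coordinates on $\mathcal M_{\pi(\eps)}$, and $\dot\xi=p$ exactly. We write $w=z+\xi+h$.

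Give weight $1$ to $\xi,z,\eps$ and weight $2$ to $p$. A function of $(\xi,p,z,\eps)$ is called $O_j$ if its Taylor expansion at the origin contains only monomials of weight at least $j$. The above description of the kernel shows that
\[
h=O_2,\qquad y=\eta\xi+O_2,\qquad v=k\xi+O_2,\qquad \dot p=O_2,\qquad \dot z=O_2,
\]
and that $\dot p$ has no linear terms. Consequently
\[
N_1=D_A|\nabla\xi|^2+O_3,\qquad N_2=\eta(L-K)\xi^2+O_3,\qquad N_3=\tfrac12D_uk^2L\xi^2+O_3,
\]
and so
\begin{equation}\label{N2}
\mathcal N_\nu=g(\nu)\Pi_\nu(\xi^2)+O_3.
\end{equation}
The weight-two parts of $\dot p$ and $N_j$ do not involve $p$. Hence $\ddot p$, $\dot N_j$ and $\ddot N_1$ are $O_3$. Identity \eqref{scalar} with $\nu=\mu$, together with \eqref{path} and \eqref{N2}, now gives $\dot p=O_3$. It follows that \emph{differentiation in time raises the weight by at least one.}

\emph{Step 3: terms of weight two.} For $\nu>\mu$, identities \eqref{scalar} and \eqref{N2} yield $h=h_2+O_3$, where
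\begin{equation}\label{h2}
\Pi_\nu h_2=\frac{g(\nu)}{Q(\nu)}\,\Pi_\nu(\xi^2).
\end{equation}
Since $\av y=O_2$, its time derivative is $O_3$. Averaging the second equation of \eqref{ME} therefore gives $\av y=-(\lambda/\ub)z-k\eta|\xi|^2+O_3$. Averaging the first equation then gives
\begin{equation}\label{zeq}
\dot z=-\eps z+(1-k)\eta|\xi|^2+O_3.
\end{equation}
Put $S=\xi^2-|\xi|^2$. We solve the first equation of \eqref{ME} for $y$. We solve the third for $v$, using $v_t=kp+O_3$ and $\av v=0$. The result is
\begin{equation}\label{yv}
\begin{aligned}
y&=\frac{e_1}{\rb}\xi+p-\frac{\lambda}{\ub}z+y_2+O_3, & y_2&=D_A\big[Lh_2-(\mu-\tfrac12L)S\big]-k\eta|\xi|^2,\\
v&=k\xi-\frac k\gamma p+v_2+O_3, & v_2&=kh_2+\tfrac12k^2S.
\end{aligned}
\end{equation}
In the terms linear in $\xi$, the coefficients are taken at $\pi(\eps)$.

\emph{Step 4: terms of weight three.} We insert \eqref{yv} into \eqref{scalar} with $\nu=\mu$. Here $\ddot p$ and $\ddot N_1$ are $O_4$, and $\Pi$ annihilates constant functions. Four kinds of terms remain on the right side.

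The terms in $\xi^2$ add up to $\frac12\gamma G\,\Pi(\xi^2)$, which vanishes by \eqref{path}.

The terms in $z\xi$ contribute
\[
\Big[\theta e_2-\frac\lambda{\ub}(2\mu-K)-\lambda(1+\eta)\Big]z\xi=b\eps z\xi+O_4
\]
to $\mathcal N_\mu$. The first summand comes from $N_1$, and the other two come from $N_2$.

The terms in $\xi p$ are multiples of $\Pi(\xi p)$, by \eqref{ids}. The coefficient is $\gamma(\mu-K)+K\eta+\frac12kK$ in $\gamma\mathcal N_\mu$, and $(\gamma+e_2)\eta+2\eta(\mu-K)$ in $\Pi[(\gamma+e_2)\dot N_1+\rb\dot N_2]$. Their sum is $q$.

Finally, we test the terms of $\mathcal N_\mu$ that are cubic in $\xi$ with $\zeta\in E$. By \eqref{ids}, the contributions of $N_1$, $N_2$ and $N_3$ are, respectively,
\begin{gather*}
e_2D_A\av{h_2,L(\xi\zeta)},\\
\av{y_2,(2\mu-K-L)(\xi\zeta)}+\eta\av{h_2,L(\xi\zeta)}-\ub\eta\av{v_2,\xi\zeta},\\
-\frac K\mu\Big[\av{v_2,(\mu-\tfrac12L)(\xi\zeta)}+\tfrac k2\av{h_2,L(\xi\zeta)}\Big].
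\end{gather*}
Substitute $y_2$ and $v_2$ from \eqref{yv} and expand in eigenfunctions. The coefficient of $\av{\Pi_\nu h_2,\xi\zeta}$ is $f(\nu)$, and that of $\av{\Pi_\nu S,\xi\zeta}$ is the sum of the last two terms of $c(\nu)$. In view of \eqref{h2}, the total is $\av{C(\xi),\zeta}$.

We have shown that, with coefficients evaluated at $\pi_0$,
\begin{equation}\label{peq}
a_2\dot p=a_2\omega^2\xi-a_2\kappa_1\omega p+\gamma b\eps z\xi+q\,\Pi(\xi p)+\gamma C(\xi)+O_4.
\end{equation}

\emph{Step 5: rescaling.} Put $\varkappa=(a_2/(\kappa_2\gamma\Gamma))^{1/2}$ and
\[
\tau=\omega t,\qquad \xi=\varkappa\omega X,\qquad p=\varkappa\omega^2Y,\qquad z=-\frac{a_2\,\omega}{\kappa_2\gamma b}\,Z.
\]
By Taylor's theorem, an $O_j$ term becomes $O(\eps^j)$ in $C^2$ on bounded sets. Equations \eqref{zeq} and \eqref{peq} turn into \eqref{RE}.
\end{proof}

\subsection{Persistence of chaos at a multiple eigenvalue}

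For $m\ge2$, system \eqref{SM} is invariant under $O(m)$, so its horseshoes come in continuous families and are not hyperbolic. The perturbations in \eqref{RE} break this symmetry. We handle them by the crossing argument for topological horseshoes; cf.\ \cite{ky}.

\begin{lemma}\label{robust}
For each $m\ge1$ there are a closed ball $B\subset\mathbb R^{2m+1}$ and $\delta_0>0$ with the following property. Every vector field that is $\delta_0$-close to \eqref{SM} in $C^2(B)$ has a horseshoe $\mathcal K\subset\{(X,Y)\ne0\}$ and an asymptotically stable compact invariant set $\mathcal A$ with $\mathcal K\subset\mathcal A\subset B$. If $m=1$, then $\mathcal A$ is of Lorenz type.
\end{lemma}

\begin{proof}
We give the proof for $m\ge2$. For $m=1$, take $\mathcal W=\overline{\mathcal D}$, omit the variables $e,n,\ell$ below, and use Theorem A for the last claim.

Let $\ell=|X\wedge Y|$. Along \eqref{SM} we have $(X\wedge Y)'=-\kappa_1X\wedge Y$, so $\ell$ decays exponentially. The invariant set $\{\ell=0\}$ consists of the points $(x_1e,x_2e,Z)$ with $|e|=1$. On this set $e$ is constant and $(x_1,x_2,Z)$ solves the system with $m=1$. For $U\subset\mathbb R^3$, let $\Sigma(U)$ be the set of such points with $(x_1,x_2,Z)\in U$.

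\emph{The attracting set.} The set $\Sigma(\mathcal D)$ is relatively open in $\{\ell=0\}$, and the time-$\tau_0$ map sends the compact set $\Sigma(\overline{\mathcal D})$ into it. Choose $r_0>0$ so that this map sends all points of $\{\ell=0\}$ within distance $r_0$ of $\Sigma(\overline{\mathcal D})$ into $\Sigma(\mathcal D)$. Put
\[
\mathcal W=\{\operatorname{dist}(\cdot,\Sigma(\overline{\mathcal D}))\le r_0,\ \ell\le\ell_0\}.
\]
By compactness, for small $\ell_0>0$ the image of $\mathcal W$ lies in $\{\operatorname{dist}<r_0\}$. By the decay of $\ell$, it also lies in $\{\ell<\ell_0\}$. Thus $\mathcal W$ is mapped into its interior, and the same holds for nearby vector fields. The intersection $\mathcal A$ of the images of $\mathcal W$ under the iterates of the time-$\tau_0$ map is then a compact, invariant and asymptotically stable set.

\emph{The horseshoe.} By Theorem A, the system with $m=1$ has a saddle periodic orbit in $\mathcal D$ with a transverse homoclinic orbit. The periodic orbit avoids the $Z$-axis, since that axis is invariant and all its points tend to the origin. Smale's construction \cite{smale} provides the following objects near a point of this orbit:
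\begin{itemize}
\item a cross-section with coordinates $(\sigma_1,\sigma_2)$, and a rectangle $R=[-1,1]^2\subset\mathcal D$ in it;
\item two disjoint closed vertical strips $R_0,R_1\subset R$;
\item a transition map from $R_0\cup R_1$ to the section that sends each $R_j$ into $\{|\sigma_2|<1\}$, one vertical side of $R_j$ into $\{\sigma_1<-1\}$, and the other into $\{\sigma_1>1\}$.
\end{itemize}
We take the section so small that it is disjoint from its image under $(x_1,x_2,Z)\mapsto(-x_1,-x_2,Z)$. The orbit segments that define the transition map stay a positive distance from the $Z$-axis.

For $(x_1,x_2)\ne0$, $|e|=1$, $n\perp e$ and $|n|<1$, write
\[
X+iY=(x_1+ix_2)(e+in).
\]
Since $(X+iY)\cdot(X+iY)=(x_1+ix_2)^2(1-|n|^2)$, this defines smooth coordinates up to a common sign of $x_1,x_2,e,n$. In these coordinates $\ell=(x_1^2+x_2^2)|n|$. Let
\[
\mathcal B=\{(x_1,x_2,Z)\in R,\ \ell\le\ell_1\},
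\]
and define $\mathcal B_j$ in the same way from $R_j$. For small $\ell_1>0$, the set $\mathcal B$ is compact and embedded in $\mathcal W$, and the transition map extends continuously to a map $\Phi$ on $\mathcal B_0\cup\mathcal B_1$. It sends $\mathcal B_j$ into $\{|\sigma_2|<1,\ \ell<\ell_1\}$, and the two sides of $\mathcal B_j$ into $\{\sigma_1<-1\}$ and $\{\sigma_1>1\}$. These are strict inequalities on compact sets, and the section is transversal. They therefore hold for all nearby vector fields, whatever the motion of $e$ may be.

Call a path in $\mathcal B$ \emph{crossing} if it joins $\{\sigma_1=-1\}$ to $\{\sigma_1=1\}$. For each $j$, a crossing path has a subpath in $\mathcal B_j$ whose image under $\Phi$ is again crossing. By induction, every finite word in $\{0,1\}$ is the itinerary of some point. By compactness, every two-sided sequence is the itinerary of a complete $\Phi$-orbit in $\mathcal B_0\cup\mathcal B_1$. The points on such orbits form a compact set that $\Phi$ maps onto itself, and the forward itinerary is a semi-conjugacy onto the full shift.

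Let $\mathcal K$ be the union of the flow lines through these points. Each of these lines visits $\mathcal W$ at arbitrarily negative times, so $\mathcal K\subset\mathcal A$. It remains to take $B$ large enough to contain in its interior all the orbit segments used above.
\end{proof}

\subsection{Choice of parameters and proof of Theorem \ref{main}}

We must make the two domain-dependent terms in \eqref{RE} small. To do so we arrange that $f$ is a multiple of $Q$. This makes $G$ vanish and also cancels the small denominators in $c(\nu)$.

For small $s>0$ take $\theta=\lambda=0$ and
\begin{equation}\label{family}
D_\rho=\frac{(1-s)(2-s)}{s(3-s)}-s,\qquad \eta=D_A\mu=\frac{s}{D_\rho},\qquad k=\frac{1-s}{D_\rho},\qquad \ub=\mu D_\rho(2-s).
\end{equation}
Then $K=\mu(1-s)(2-s)$, $e_2=\mu D_\rho(3-s)$, and
\[
Q(\nu)=\frac s\mu\nu^2-(2-2s+s^2)\nu+K=\frac s\mu(\nu-\mu)(\nu-\nu_*),\qquad \nu_*=\frac{\mu(1-s)(2-s)}{s}.
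\]
We choose $D_u$ by \eqref{deg}. Since $\nu_*$ is strictly decreasing in $s$, there are arbitrarily small $s$ for which it is not an eigenvalue. We consider only such $s$.

Because $D_\rho(k+\eta)=1$, we have
\[
-D_\rho f(\nu)=\frac s\mu\nu^2-s\big[D_\rho(3-s)+1+s(3-s)\big]\nu+K.
\]
The formula for $D_\rho$ gives $s[D_\rho(3-s)+1+s(3-s)]=2-2s+s^2$. Hence
\begin{equation}\label{cancel}
f=-Q/D_\rho .
\end{equation}
In particular $G=f(\mu)=0$, and case (I) of Proposition \ref{red} applies.

As $s\to0$,
\[
D_\rho\sim\frac2{3s},\quad \eta\sim\frac{3s^2}2,\quad k\sim\frac{3s}2,\quad \ub\sim\frac{4\mu}{3s},\quad K\to2\mu,\quad \gamma=\frac KT\sim s,\quad \eta e_2\sim3\mu s.
\]
It follows that $\Gamma\sim\eta\ub\sim2\mu s$ and $q=O(s)$. Also $a_2\gamma\ge T\gamma=K$. By \eqref{cancel}, the first term of $c(\nu)$ equals
\[
-\frac{g(\nu)}{D_\rho}=-D_A\big(\nu+\mu(2-s)\big)\big(\mu-\tfrac\nu2\big)-\frac{\eta(\nu-K)}{D_\rho}+\frac{kK}{2D_\rho}.
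\]
This term and the other two are $O(s^2)(1+\nu)^2$, uniformly in $\nu$. Thus $\|C\|=O(s^2)$ by \eqref{Cbound}, and
\[
\frac{|q|}{\sqrt{a_2\gamma\Gamma}}=O(s^{1/2}),\qquad \frac{\|C\|}{\Gamma}=O(s).
\]

Fix $s$ so small that these two terms of \eqref{RE} together have $C^2(B)$-norm less than $\delta_0/2$. Then fix $\eps>0$ so small that the error terms have norm less than $\delta_0/2$ and $B$ corresponds to a subset of $\mathcal O$. With the scaling held fixed, the reduced vector field depends continuously on $\pi$ in $C^2(B)$. Lemma \ref{robust} therefore applies for all $\pi$ in a neighborhood of $\pi(\eps)$. The part of this neighborhood where $\theta,\lambda>0$ is a nonempty open set of admissible parameters.

We may assume that $\mathcal O$ is so small that $y,v>-1$ on it. The solutions obtained are then positive. They are classical because they lie in $\mathcal Y$. On $\mathcal K$ we have $(\Pi w,\Pi w_t)\neq0$, so they are never spatially constant. This proves Theorem \ref{main}.\qed

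\section{Stability Analysis of the Bifurcating Chaotic Sets}\label{s:stab}

For the family \eqref{family}, the modes with $\mu<\nu<\nu_*$ are unstable, so $\mathcal A$ attracts only within $\mathcal M$. We now give two conditions under which other parameters produce an attractor of the full system. When $\mu_j$ is simple, $\phi_j$ denotes an eigenfunction with $|\phi_j|=1$.

\begin{theorem}\label{stable}
Assume one of the following:
\begin{enumerate}
\item[(a)] $\int_\Omega\xi^3=0$ for every $\xi\in E$;
\item[(b)] $\mu_1$ and $\mu_2$ are simple and $\int_\Omega\phi_1^2\phi_2\ne0$.
\end{enumerate}
Then the open set of parameters in Theorem \ref{main} can be chosen so that, in addition, $\mathcal A$ is asymptotically stable in $\mathcal Y$.
\end{theorem}

\begin{proof}
\emph{Case (a).} By polarization, $\Pi(\xi\zeta)=0$ for all $\xi,\zeta\in E$. For large $k$ take $\theta=\lambda=0$ and
\[
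D_\rho=k,\qquad \ub=\mu k^{-3},\qquad \eta=\frac{2\mu-K}{e_2},
\]
with $D_u$ given by \eqref{deg}. Here $K=\mu k^{-2}$ and $e_2=\mu(k+k^{-3})$, so $k\eta\to2$. We have
\[
Q(\nu)=D_AD_\rho(\nu-\mu)(\nu-\nu_*),\qquad D_AD_\rho\to\frac2\mu,\qquad \nu_*=\frac{K}{\mu D_AD_\rho}\to0.
\]
Hence $Q(\nu)\ge c_\Omega(1+\nu)^2$ for $\nu\ge\mu_2$, with $c_\Omega>0$ independent of large $k$. By Lemma \ref{spec}, all nonzero eigenvalues have negative real part.

The coefficients of the quadratic polynomials $f$ and $g$ stay bounded as $k\to\infty$, and so do $k^2K$ and $k\eta$. Thus $\|C\|=O(1)$ by \eqref{Cbound}. On the other hand, $\Gamma=(k-1)(2\mu-K)\to\infty$. In case (II) of Proposition \ref{red} the term $\Pi(XY)$ is absent, so \eqref{RE} is arbitrarily close to \eqref{SM} when $k$ is large and then $\eps$ is small. We conclude as in the proof of Theorem \ref{main}, and the last part of Theorem B gives stability in $\mathcal Y$.

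\emph{Case (b).} Here the mode $\phi_2$ takes over the role of the mean. We first find a degenerate point with
\begin{equation}\label{three}
Q(\mu)=Q(\mu_2)=G=0.
\end{equation}
Start with $\theta=\lambda=0$, and write $D_A=\eta/\mu$, $D_\rho=\delta/\eta$ and $\ub=K/k$. Then $Q,G,f,g$ are smooth in $(\delta,K,k,\eta)$ up to $\eta=0$, where
\[
Q(\nu)=\frac\delta\mu\nu^2-2\nu+K,\quad G=\delta\mu-kK,\quad f(\nu)=\delta\nu-kK,\quad g(\nu)=\delta\nu\Big(1-\frac\nu{2\mu}\Big)-\frac{kK}2.
\]
At $\eta=0$, equations \eqref{three} have the solution $\delta=2\mu/(\mu+\mu_2)$, $K=\delta\mu_2$, $k=\mu/\mu_2$. Their Jacobian with respect to $(\delta,K,k)$ is $K(\mu_2^2-\mu^2)/\mu\neq0$. Moreover,
\begin{equation}\label{signs}
f(\mu_2)=\delta(\mu_2-\mu)>0,\qquad g(\mu_2)=-\frac{\delta(\mu_2-\mu)^2}{2\mu}<0.
\end{equation}
By the implicit function theorem, \eqref{three} is solvable for a small $\eta>0$, and these signs persist. With this $\eta$ fixed, it is again solvable for small $\theta,\lambda>0$. Choose $D_u$ by \eqref{deg} and call the resulting point $\pi_0$. Since $Q$ is quadratic with positive leading coefficient, $Q(\nu)>0$ for $\nu>\mu_2$. By Lemma \ref{spec}, zero is a triple eigenvalue and the rest of the spectrum has negative real part.

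Use the coordinates $x=\av{w,\phi_1}$, $p=\dot x$ and $z=\av{w,\phi_2}$ on $\mathcal M_\pi$. The two modes decouple linearly, so the linear part of the reduced flow is
\[
\dot x=p,\qquad \dot p=-c_0x-c_1p,\qquad \dot z=-c_2z.
\]
Factoring the characteristic polynomials shows that, to first order at $\pi_0$,
\[
c_0=\frac{a_0}{a_2},\qquad c_1=\frac{a_1-c_0}{a_2},\qquad c_2=\frac{a_0(\mu_2)}{a_1(\mu_2)}.
\]
The parameters $(\delta,K,D_u)$ vary $Q(\mu)$, $Q(\mu_2)$ and $a_1$ independently. Hence there is a smooth path through $\pi_0$ with $(c_0,c_1,c_2)=(-\omega^2,\kappa_1\omega,\kappa_2\omega)$.

At $\pi_0$, the time derivative of a quadratic function of $(x,p,z)$ is divisible by $p$, up to cubic terms. So the quadratic monomials without $p$ can be read from \eqref{scalar}: they are those of $\gamma\av{\mathcal N_\mu,\phi_1}/a_2$ for $\dot p$, and those of $\gamma(\mu_2)\av{\mathcal N_{\mu_2},\phi_2}/a_1(\mu_2)$ for $\dot z$. Both are evaluated on
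\[
w=x\phi_1+z\phi_2,\qquad \rb y=(D_AL+\theta)w,\qquad v=kw.
\]
Since $G=0$, there is no term $x^2$ in $\dot p$. Let $b'$ be the coefficient of $xz$ in $\dot p$, and let $d'$ be that of $x^2$ in $\dot z$. With $I=\av{\phi_1^2\phi_2}\ne0$,
\[
b'=\frac{\gamma}{a_2}\tilde fI,\qquad d'=\frac{\gamma(\mu_2)}{a_1(\mu_2)}\tilde gI,
\]
where $\tilde f,\tilde g$ depend continuously on the parameters. For $\theta=\lambda=0$ we have $\tilde g=g(\mu_2)$ by \eqref{N2}, and $\tilde f=f(\mu_2)$ by Step 4 of Proposition \ref{red} with $z\phi_2$ in place of $h_2$. Since $a_1(\mu_2)>0$, \eqref{signs} gives $b'd'<0$ for small $\theta,\lambda$.

Finally, set
\[
\tau=\omega t,\qquad x=\frac{\omega^{3/2}X}{\sqrt{-b'd'}},\qquad p=\frac{\omega^{5/2}Y}{\sqrt{-b'd'}},\qquad z=-\frac{\omega^2Z}{b'}.
\]
In $\dot p$, the linear terms and $b'xz$ have order $\omega^{7/2}$, and all other terms are $O(\omega^4)$. In $\dot z$, the linear term and $d'x^2$ have order $\omega^3$, and all other terms are $O(\omega^{7/2})$. The rescaled system is therefore \eqref{SM} with $m=1$, up to an error $O(\omega^{1/2})$ in $C^2(B)$. Lemma \ref{robust} and Theorem B apply for small $\omega>0$, and then for all nearby parameters.
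\end{proof}

\begin{corol}
On an interval, and on any box with a unique longest side, \eqref{E} has an asymptotically stable invariant set of Lorenz type for an open set of parameters. On every box and every ball, including squares and discs, it has an asymptotically stable compact invariant set with positive topological entropy for an open set of parameters.
\end{corol}

\begin{proof}
On these domains every $\xi\in E$ is odd under reflection through the center, so (a) holds. For a box, $m$ is the number of longest sides.
\end{proof}

The mechanism in case (a) has a direct reading. A growing hotspot draws guardians to the offenders, which raises the total rate of arrests. The mean attractiveness then falls slowly, and this suppresses the hotspot. Because the suppression lags behind, the hotspot overshoots, and it returns on one side of the domain or the other in an irregular order.

\section{Conclusion and Brief Discussions}\label{s:end}

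The bifurcation theory of \cite{rwz,ywr} produces stationary and periodic patterns from the uniform state of \eqref{E}. We have shown that horseshoes also emerge from this state, on every domain and for eigenvalues of any multiplicity, and that Lorenz attractors emerge when $\mu_1$ is simple. This proves the existence of the chaotic dynamics for which those papers gave numerical evidence. The only computer-assisted ingredient is the published Theorem A.

The results have three limitations. First, our parameters lie near degenerate points, with $\lambda$ and $\alpha/\lambda$ small, and the chaotic solutions are slow and of small relative amplitude. We make no claim about the particular parameter values simulated in \cite{ywr}. Second, attraction in the full phase space is proved only under (a) or (b) of Theorem \ref{stable}, and we do not know whether it can be achieved on every domain. Third, for $m\ge2$ we have not excluded stable periodic orbits inside $\mathcal A$. Describing the attractor in that case, and following the chaotic sets to large amplitude, are natural next problems.

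\begin{thebibliography}{99}

\bibitem{abs} V.~S. Afraimovich, V.~V. Bykov and L.~P. Shilnikov. On attracting structurally unstable limit sets of Lorenz attractor type. \emph{Trudy Moskov. Mat. Obshch.}, 44:150--212, 1982.

\bibitem{bkww} A. Buttenschoen, T. Kolokolnikov, M.~J. Ward and J. Wei. Cops-on-the-dots: The linear stability of crime hotspots for a 1-D reaction-diffusion model of urban crime. \emph{European J. Appl. Math.}, 31:871--917, 2020.

\bibitem{ccm} R.~S. Cantrell, C. Cosner and R. Man\'asevich. Global bifurcation of solutions for crime modeling equations. \emph{SIAM J. Math. Anal.}, 44:1340--1358, 2012.

\bibitem{ctz} M.~J. Capi\'nski, D. Turaev and P. Zgliczy\'nski. Computer assisted proof of the existence of the Lorenz attractor in the Shimizu--Morioka system. \emph{Nonlinearity}, 31:5410--5440, 2018.

\bibitem{gai} C. Gai and M.~J. Ward. The nucleation-annihilation dynamics of hotspot patterns for a reaction-diffusion system of urban crime with police deployment. \emph{SIAM J. Appl. Dyn. Syst.}, 23:2018--2060, 2024.

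\bibitem{hao} B. Hao, K. Mily, A. Quaini and M. Zhong. Crime hotspot dynamics in residential burglary models with police response. arXiv:2605.17709, 2026.

\bibitem{hi} M. Haragus and G. Iooss. \emph{Local Bifurcations, Center Manifolds, and Normal Forms in Infinite-Dimensional Dynamical Systems}. Springer, 2011.

\bibitem{ik} H. Izuhara and S. Kobayashi. A new instability framework in 2-component reaction-diffusion systems. arXiv:2311.07045, 2023.

\bibitem{jones} P.~A. Jones, P.~J. Brantingham and L.~R. Chayes. Statistical models of criminal behavior: The effects of law enforcement actions. \emph{Math. Models Methods Appl. Sci.}, 20:1397--1423, 2010.

\bibitem{ky} J. Kennedy and J.~A. Yorke. Topological horseshoes. \emph{Trans. Amer. Math. Soc.}, 353:2513--2530, 2001.

\bibitem{lunardi} A. Lunardi. \emph{Analytic Semigroups and Optimal Regularity in Parabolic Problems}. Birkh\"auser, 1995.

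\bibitem{pitcher} A.~B. Pitcher. Adding police to a mathematical model of burglary. \emph{European J. Appl. Math.}, 21:401--419, 2010.

\bibitem{rwz} N. Rodr\'iguez, Q. Wang and L. Zhang. Understanding the effects of on- and off-hotspot policing: Evidence of hotspot, oscillating, and chaotic activities. \emph{SIAM J. Appl. Dyn. Syst.}, 20:1882--1916, 2021.

\bibitem{ruck} A.~M. Rucklidge. Chaos in a low-order model of magnetoconvection. \emph{Physica D}, 62:323--337, 1993.

\bibitem{sst} A.~L. Shilnikov, L.~P. Shilnikov and D.~V. Turaev. Normal forms and Lorenz attractors. \emph{Internat. J. Bifur. Chaos}, 3:1123--1139, 1993.

\bibitem{sm} T. Shimizu and N. Morioka. On the bifurcation of a symmetric limit cycle to an asymmetric one in a simple model. \emph{Phys. Lett. A}, 76:201--204, 1980.

\bibitem{short} M.~B. Short, M.~R. D'Orsogna, V.~B. Pasour, G.~E. Tita, P.~J. Brantingham, A.~L. Bertozzi and L.~B. Chayes. A statistical model of criminal behavior. \emph{Math. Models Methods Appl. Sci.}, 18:1249--1267, 2008.

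\bibitem{simonett} G. Simonett. Center manifolds for quasilinear reaction-diffusion systems. \emph{Differential Integral Equations}, 8:753--796, 1995.

\bibitem{smale} S. Smale. Differentiable dynamical systems. \emph{Bull. Amer. Math. Soc.}, 73:747--817, 1967.

\bibitem{tse} W.~H. Tse and M.~J. Ward. Asynchronous instabilities of crime hotspots for a 1-D reaction-diffusion model of urban crime with focused police patrol. \emph{SIAM J. Appl. Dyn. Syst.}, 17:2018--2075, 2018.

\bibitem{ywr} M. Yerlanov, Q. Wang and N. Rodr\'iguez. Global bifurcations and pattern formation in target--offender--guardian crime models. arXiv:2509.18146, 2025.

\end{thebibliography}
\end{document}
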